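\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\newcommand{\hT}{\widehat T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\title{Interaction kernels and the absence of phase transitions\\ in quantum chains with unbounded interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Araki proved in 1969 that a quantum spin chain has no phase transition at positive temperature. His theorem requires bounded interactions, and so excludes chains of bosons, oscillators, and electrons coupled to phonons. For such systems, the available results assume a perturbative regime or a positive path measure. In this article, we remove both assumptions. We consider translation-invariant chains whose sites may be infinite-dimensional and whose interactions may be unbounded, subject to a stability condition that does not involve the temperature. At every positive temperature, we show that the free energy is analytic, that the periodic and open Gibbs states converge to the same limit, and that this limit is geometrically mixing in trace norm, uniformly in the sizes of the two regions. The result covers the repulsive Bose--Hubbard model on a strip of any width, with arbitrary complex hopping of finite range. The proof associates with the chain a Hilbert--Schmidt interaction kernel, whose dominant eigenfunctions determine the equilibrium state. This kernel is complex valued, so the Krein--Rutman theorem does not apply. We prove that its dominant eigenvalue is nevertheless simple.
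\end{abstract}

\section{Introduction}

One-dimensional systems with short-range forces are expected to have no phase transition at positive temperature. For classical systems, rigorous forms of this principle go back to \citet{vH}; see \citet{CS} for a general account. For quantum spin chains it is a theorem of \citet{A69}: the free energy is analytic and correlations decay exponentially at every temperature. \citet{BCP} strengthened the decay to a trace-norm estimate. These proofs expand in the operator norm of the local terms of the Hamiltonian. That norm is infinite for many basic models, including cold bosons in optical lattices, Josephson arrays and electron--phonon chains.

Much less is known for these models. For the Bose--Hubbard model, analyticity and clustering have been proved at high temperature \citep{U,TKG}. At general temperatures there is an area law \citep{LS}, which does not give decay of correlations. When a model has a positive path measure, classical methods become available \citep{AKKR,JJ}, but magnetic flux or frustrated hopping destroys this positivity. Nor is unboundedness a mere technicality. In higher dimensions, bosonic models can remain ordered at arbitrarily high temperature \citep{Han}, which spin systems cannot; see the discussion in \citet{KYL}. To our knowledge, the extension of Araki's theorem to unbounded interactions without a positivity assumption has remained open.

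We prove this extension for all chains satisfying one stability condition, given in Definition \ref{def:stable}. In Section \ref{sec:chain} we construct the equilibrium state and give examples. In Section \ref{sec:prop} we show that it is geometrically mixing and that the free energy is analytic. Section \ref{sec:range} treats longer ranges and strips. The proofs are in the supplementary material.

Our approach comes from the construction of stationary time series by \citet{BJS}. They encode a nearest-neighbour specification in an \emph{interaction kernel}, verify that it is Hilbert--Schmidt, and attach its dominant eigenfunctions to the two ends of a finite window. Power iteration then gives geometric mixing. We carry this scheme over to quantum chains, which requires two further ingredients. First, the squared Hilbert--Schmidt norm of our kernel is the partition function of a chain glued to its mirror image. It is therefore finite by stability, at every temperature. Second, we need a replacement for positivity. We show that the number of dominant eigenvalues measures the correlation between two distant cuts in a ring, and that such cuts are asymptotically independent.

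\emph{Broader literature on one-dimensional Gibbs states.} Araki's theorem has been extended to bounded interactions of long range; see \citet{PP}, \citet{KK} and the recent preprint \citep{LR26}. Uniqueness without a rate of decay follows from a bound on the energy across a cut, by an entropy argument \citep{A75,BLP}. We use a form of this argument, with the trial state from the area law of \citet{WVHC}. We also use the belief propagation identity of \citet{H}, the Lieb--Robinson bound with unbounded on-site terms \citep{NRSS}, and the familiar device of cutting off large local energies before applying such a bound; see, for example, \citet{KVS}.

\subsection*{Preliminary groundwork}

We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert--Schmidt and trace norms. For a density matrix $\rho$, we put $\rho(O)=\Tr(\rho O)$, and $\rho_I$ is its marginal on a set $I$ of sites. The shift by $d$ sites is $\tau_d$. Sums and inequalities of unbounded operators are meant as quadratic forms, and $|Y|\le K$ means $-K\le Y\le K$. We next recall the two constructions that we combine.

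\paragraph*{Interaction kernels for classical chains}
Let $R>0$ be a square-integrable kernel and let $r$ be the spectral radius of its integral operator. By the Krein--Rutman theorem, $r$ is a simple eigenvalue that dominates all others, with positive left and right eigenfunctions $w$ and $v$. If $\int vw=1$, the densities
\begin{equation}\label{eq:classical}
r^{-(m-1)}\,w(x_1)R(x_1,x_2)\cdots R(x_{m-1},x_m)\,v(x_m)
\end{equation}
are consistent. \citet{BJS} use them to define a stationary, geometrically $\beta$-mixing process. In their models, neighbouring sites interact through a sum of products of sufficient statistics.

\paragraph*{Quantum transfer matrices}
A quantum chain can be read in the spatial direction, with the imaginary-time history of a bond as the state variable \citep{Suz}. A continuous-time version was proposed as a numerical method by \citet{TTW}. The resulting operator is in general neither positive nor self-adjoint. Simplicity of its dominant eigenvalue is usually assumed. \citet{GGKS} proved it for the XXZ chain at high temperature.

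\section{Quantum chains with unbounded interactions}\label{sec:chain}

We begin with the Bose--Hubbard chain
\begin{equation}\label{eq:BH}
H=\sum_j\Big[\frac U2n_j(n_j-1)-\nu n_j\Big]-t\sum_j(b_j^*b_{j+1}+b_{j+1}^*b_j),\qquad U>0 .
\end{equation}
With $b=(q+ip)/\sqrt2$, the hopping across a bond is $-t(q\otimes q+p\otimes p)$. It is a sum of products of one-site operators, each controlled by the square root of the on-site energy. We take this structure as our definition.

\begin{defin}[Stable chain]\label{def:stable}
Let $h>0$ be a self-adjoint operator on a separable Hilbert space $\cH$, with $\Tr e^{-th}<\infty$ for all $t>0$. Let $A_\alpha,B_\alpha$ be symmetric operators on $\Dom(h^{1/2})$, with $\alpha$ in a finite or countable set. The chain with on-site energy $h$ and bond interaction $V=-\sum_\alpha A_\alpha\otimes B_\alpha$ is \emph{stable} if
\begin{equation}\label{eq:stable}
\kappa:=\sum_\alpha\|A_\alpha h^{-1/2}\|\,\|B_\alpha h^{-1/2}\|<1 .
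\end{equation}
\end{defin}

After rescaling each pair, we may assume that $\|A_\alpha h^{-1/2}\|=\|B_\alpha h^{-1/2}\|=a_\alpha$, so that $\sum a_\alpha^2=\kappa$. On two sites we then have
\begin{equation}\label{eq:Vbounds}
|V|\le\frac\kappa2(h_1+h_2),\qquad
\|V\psi\|\le\kappa\|h_1^{1/2}h_2^{1/2}\psi\|\le\frac\kappa2\|(h_1+h_2)\psi\| .
\end{equation}
For $N\ge3$, the open and periodic Hamiltonians are
\[
H_N^o=\sum_{j=1}^Nh_j+\sum_{j=1}^{N-1}V_{j,j+1},\qquad H_N=H_N^o+V_{N,1}.
\]
Both lie between $(1-\kappa)\sum h_j$ and $(1+\kappa)\sum h_j$. Hence their partition functions $Z_N^o,Z_N$ and Gibbs states $\rho^o_N,\rho_N$ exist at every inverse temperature $\beta>0$. Replacing $(h,A_\alpha,B_\alpha)$ by $(\beta h,\sqrt\beta A_\alpha,\sqrt\beta B_\alpha)$ does not change $\kappa$. \emph{We therefore set $\beta=1$ without loss of generality.} All constants may depend on the chain, and thus on the temperature.

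\subsection{The construction of the equilibrium state}

Let $\cX$ be the set of finite configurations $x=\{(t_1,\alpha_1),\ldots,(t_n,\alpha_n)\}$, $n\ge0$, with $0<t_1<\cdots<t_n<1$. Let $\mu$ be Lebesgue measure in the times and counting measure in $n$ and the labels. The empty configuration has mass one, and we denote its indicator by $\chi\in L^2(\cX,\mu)$.

Suppose first that the $A_\alpha$ and $B_\alpha$ are bounded. Given $x,y\in\cX$, list their points together in order of time. Put $C_i=B_{\alpha_i}$ if the $i$th point belongs to $x$, and $C_i=A_{\alpha_i}$ if it belongs to $y$. The \emph{interaction kernel} is
\begin{equation}\label{eq:kernel}
R(x,y)=\Tr\big[e^{-t_1h}C_1e^{-(t_2-t_1)h}C_2\cdots C_ne^{-(1-t_n)h}\big],
\end{equation}
and $Tf(x)=\int R(x,y)f(y)\mu(dy)$. For an observable $O$ on $m$ consecutive sites, we define $T[O]$ similarly, using the open Hamiltonian of those sites and inserting $O$ in the trace. Unbounded couplings are treated by a limit.

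\begin{proposition}[Hilbert--Schmidt property]\label{prop:HS}
For a stable chain and bounded $O$ on $m$ sites, $T[O]$ is a well-defined Hilbert--Schmidt operator, linear in $O$, with the following properties.
\begin{itemize}
\item[(a)] $T[O\otimes O']=T[O]T[O']$, and the identity on one site gives $T$.
\item[(b)] $Z_N\rho_N(O)=\Tr(T[O]T^{N-m})$ for $m<N$. In an open chain with $a$ sites to the left of $O$ and $b$ to the right, $Z_N^o\rho_N^o(O)=\langle\chi,T^aT[O]T^b\chi\rangle$.
\item[(c)] $\|T[O]\|_2\le\|O\|\,\|T^m\|_2$.
\item[(d)] $\sup_{E>0}\|T[\min(h,E)]\|_2<\infty$.
\end{itemize}
\end{proposition}

The next theorem takes the place of the Krein--Rutman theorem. It is the main step of the paper.

\begin{theorem}[Dominant eigenvalue]\label{thm:simple}
For every stable chain, the spectral radius $r$ of $T$ is positive and is an algebraically simple eigenvalue. All other eigenvalues have modulus less than $r$. If $Tv=rv$, $T^*w=rw$ and $\langle w,v\rangle=1$, then $\langle\chi,v\rangle\langle w,\chi\rangle>0$.
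\end{theorem}

With this we can state the quantum counterpart of \eqref{eq:classical}.

\begin{theorem}[Construction of the equilibrium state]\label{thm:state}
For a stable chain, the formula
\begin{equation}\label{eq:state}
\omega(O)=r^{-m}\langle w,T[O]v\rangle,\qquad O\text{ bounded on $m$ consecutive sites},
\end{equation}
defines a consistent, translation-invariant family of density matrices $\omega_I$. There are $C<\infty$ and $\theta<1$ such that $|r^{-N}Z_N-1|\le C\theta^N$ and, for every interval $I\subseteq\{1,\ldots,N\}$,
\[
\|(\rho_N)_I-\omega_I\|_1\le C\theta^{N-|I|},\qquad \|(\rho^o_N)_I-\omega_I\|_1\le C\theta^{d}.
\]
Here $d$ is the distance from $I$ to the nearer end of the open chain.
\end{theorem}

\begin{remark}[The stability condition]\label{rem:stable}
Adding a constant $c$ to $h$ does not change the Gibbs states, so it suffices to verify \eqref{eq:stable} for large $c$. For a finite sum, the condition holds \emph{at all coupling strengths} if each product has a factor $Y$ with $\|Y(h+c)^{-1/2}\|\to0$ as $c\to\infty$. The threshold $1$ cannot be raised. The harmonic chain $h=p^2+q^2$, $V=-q\otimes q$ has $\kappa=1$, and its zero mode makes $Z_N$ infinite.
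\end{remark}

\begin{example}[Bose--Hubbard chain]
In \eqref{eq:BH}, take $h=\frac U2n(n-1)-\nu n+c$. Then $\|qh^{-1/2}\|$ and $\|ph^{-1/2}\|$ tend to zero as $c\to\infty$, so the chain is stable for all $t,\nu\in\mathbb R$ and $U>0$. Since $\|nh^{-1/2}\|^2\to2/U$, we may also add $U'\sum n_jn_{j+1}$ with $|U'|<U/2$.
\end{example}

\begin{example}[Oscillators and rotors]
Let $h=p^2+u(q)+c$, with $u$ continuous and $u(q)/q^2\to\infty$ as $|q|\to\infty$. Then $\|qh^{-1/2}\|\to0$, while $\|ph^{-1/2}\|\le1$ for large $c$. Any real combination of $q\otimes q$, $p\otimes q$ and $q\otimes p$ therefore gives a stable chain. Josephson arrays with an offset charge are stable as well, since $\cos(\phi_j-\phi_{j+1})$ is a sum of two products of bounded operators.
\end{example}

\begin{example}[Electrons and phonons]
Place finitely many fermionic modes and one harmonic oscillator at each site. Allow on-site Hubbard and Holstein terms, and a hopping amplitude $t+g(q_j-q_{j+1})$. After a Jordan--Wigner transformation, every product in $V$ has a bounded factor, so the chain is stable at all couplings. For the original fermions, our results apply to open chains and even observables.
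\end{example}

\subsection{Simplicity of the dominant eigenvalue}

We outline the proof of Theorem \ref{thm:simple}, which is given in full in Section \ref{sec:simple}. Let $k$ be the number of eigenvalues of modulus $r$, counted with algebraic multiplicity. Along a suitable sequence of lengths, $Z_N\sim kr^N$. Removing a bond from the ring inserts the rank-one operator $|\chi\rangle\langle\chi|$ in the trace. For suitable distant positions of two cuts, this suggests
\begin{equation}\label{eq:idea}
\frac{Z_{\text{no cut}}\,Z_{\text{two cuts}}}{Z_{\text{one cut}}^2}\approx k .
\end{equation}
Thus $k=1$ if the free energy costs of distant cuts are additive.

We first prove additivity, on average over the distance, for bounded local perturbations. An entropy argument shows that distant local observables are uncorrelated on average. Belief propagation represents a perturbation by a local observable, provided that the dynamics is local. To obtain locality, we cut off the interaction at energy $E$ on a number of bonds proportional to $E$. A second moment bound lets us choose $E$ so that each cutoff costs only $o(1/E)$ in relative entropy. Additivity then becomes an exact identity on the dominant eigenspace, in which we can pass from bounded perturbations to a complete cut.

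\section{Mixing and analyticity of the equilibrium state}\label{sec:prop}

\noindent\emph{Geometric mixing.} The $\beta$-mixing coefficient of a classical process is the total variation distance between a joint law and the product of its marginals. Its quantum counterpart uses the trace norm.

\begin{theorem}[Geometric mixing]\label{thm:mixing}
For a stable chain, there are $C<\infty$ and $\theta<1$ with the following property. Let $\sigma$ be any of $\omega$, $\rho_N$ and $\rho_N^o$. If the finite intervals $I$ and $J$ are separated by at least $d$ sites (on both sides, in a ring), then
\[
\|\sigma_{I\cup J}-\sigma_I\otimes\sigma_J\|_1\le C\theta^d .
\]
In particular, $|\sigma(OO')-\sigma(O)\sigma(O')|\le C\|O\|\|O'\|\theta^d$ for $O$ on $I$ and $O'$ on $J$.
\end{theorem}

The constants do not depend on $N$, $|I|$ or $|J|$. Uniformity in the lengths of the intervals comes from Proposition \ref{prop:HS}(c).

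\medskip
\noindent\emph{Analyticity.} Let $h^{(1)},\ldots,h^{(n)}$ be symmetric forms with $|h^{(i)}|\le Ch$. Let $V^{(1)},\ldots,V^{(n)}$ be bond interactions as in Definition \ref{def:stable}, for which the sum in \eqref{eq:stable} is merely finite. Write $Z_N(z)$ for the periodic partition function with on-site energy $h+\sum z_ih^{(i)}$ and bond interaction $V+\sum z_iV^{(i)}$.

\begin{theorem}[Analyticity]\label{thm:analytic}
For a stable chain, $\lim_NN^{-1}\log Z_N(z)$ exists and is real analytic in a neighbourhood of $z=0$. In particular, the free energy is real analytic in $\beta\in(0,\infty)$.
\end{theorem}

\section{The general finite-range specification}\label{sec:range}

A periodic model with finite range, on a strip of finite width, becomes a nearest-neighbour chain when its sites are grouped into long cells. We record the result for bosons.

\begin{corollary}[Bose--Hubbard strips]
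Let $F$ be a finite set, and consider on $\mathbb Z\times F$ the Hamiltonian
\[
H=\sum_u\Big[\frac{U_u}2n_u(n_u-1)-\nu_un_u\Big]-\sum_{u,u'}t_{uu'}b_u^*b_{u'} .
\]
Suppose that $U_u>0$, that $(t_{uu'})$ is complex Hermitian with finite range, and that the coefficients are periodic along $\mathbb Z$. Then, after grouping into cells, Theorems \ref{thm:state}, \ref{thm:mixing} and \ref{thm:analytic} hold at every positive temperature.
\end{corollary}

\begin{proof}
Take a cell length that is a multiple of the period and exceeds the range. Let $h$ be the Hamiltonian of a cell plus a constant $c$. It commutes with the particle number $n$ of the cell, and $h\ge c_1n^2-c_2n+c$ with $c_1>0$. Hence $\Tr e^{-th}<\infty$, and $\|(n+1)^{1/2}h^{-1/2}\|\to0$ as $c\to\infty$. The hopping between two cells is a finite real combination of products of the operators $q_u,p_u$. Remark \ref{rem:stable} gives stability.
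\end{proof}

\subsection*{Concluding remarks}

Under condition \eqref{eq:stable}, a quantum chain has a Hilbert--Schmidt interaction kernel with a simple dominant eigenvalue at every positive temperature. The equilibrium state, its mixing and the analyticity of the free energy all follow from this. The method has limits. It gives no explicit bound on the correlation length, and it uses periodicity and finite range. It also omits some thermodynamically stable models, such as the extended Bose--Hubbard chain with $U'\ge U/2$. We do not address these cases here.

\newpage
\section*{Supplementary Material}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand\thesection{S\arabic{section}}
\renewcommand\theequation{S.\arabic{equation}}

The supplement is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:tools} collects the operator inequalities that we use.
\item Section \ref{sec:HS} constructs the kernel and proves Proposition \ref{prop:HS}.
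\item Section \ref{sec:simple} proves Theorem \ref{thm:simple}.
\item Section \ref{sec:cons} deduces Theorems \ref{thm:state}, \ref{thm:mixing} and \ref{thm:analytic}.
\end{enumerate}

\section{Relevant results from operator theory}\label{sec:tools}

We use H\"older's inequality for the Schatten norms $\|\cdot\|_p$ and the following standard facts \citep{Simon,OP}. Let $G$ be self-adjoint with $\Tr e^{-tG}<\infty$ for all $t>0$, and let $\rho=e^{-G}/\Tr e^{-G}$. For bounded $Y$, the Dyson series
\begin{equation}\label{eq:dyson}
e^{-G+Y}=\sum_{n\ge0}\int_{0<t_1<\cdots<t_n<1}e^{-t_1G}Ye^{-(t_2-t_1)G}\cdots Ye^{-(1-t_n)G}\,dt
\end{equation}
converges in trace norm. Trotter's formula and H\"older's inequality give
\begin{equation}\label{eq:realpart}
\|e^{-G+Y}\|_1\le\Tr e^{-G+\operatorname{Re}Y}.
\end{equation}
For bounded self-adjoint $Y$, put $\Lambda_\rho(Y)=\Tr e^{-G-Y}/\Tr e^{-G}$. The Peierls--Bogoliubov inequality and the min--max principle give
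\begin{equation}\label{eq:PB}
e^{-\rho(Y)}\le\Lambda_\rho(Y)\le e^{\|Y\|}.
\end{equation}
The relative entropy $S(\sigma\|\rho)=\Tr\sigma(\log\sigma-\log\rho)$ satisfies
\begin{equation}\label{eq:entropy}
\|\sigma-\rho\|_1^2\le2S(\sigma\|\rho),\qquad \sigma(Y)\le S(\sigma\|\rho)+\log\rho(e^Y).
\end{equation}
Finally, density matrices satisfy \citep{BKS,Ando}
\begin{equation}\label{eq:BKS}
\|\rho^s-\sigma^s\|_{1/s}\le\|\rho-\sigma\|_1^s,\qquad 0<s\le1 .
\end{equation}

\begin{lemma}\label{lem:conv}
Let $K>0$ with $\Tr e^{-tK}<\infty$ for all $t>0$. Let $S_n\ge c>0$ be bounded operators converging strongly to $S$. If $G_n=K^{1/2}S_nK^{1/2}$ and $G=K^{1/2}SK^{1/2}$ as forms, then $\|e^{-G_n}-e^{-G}\|_1\to0$.
\end{lemma}

\begin{proof}
We have $S_n^{-1}\to S^{-1}$ strongly, and $K^{-1/2}$ is compact. Hence $G_n^{-1}\to G^{-1}$ in norm, and so $e^{-G_n}\to e^{-G}$ in norm. Let $\lambda_i$ be the $i$th eigenvalue of $K$. By the min--max principle, the $(2i-1)$th singular value of $e^{-G_n}-e^{-G}$ is at most $2e^{-c\lambda_i}$. Dominated convergence completes the proof.
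\end{proof}

We always apply this lemma with $K=\sum h_j$, to interactions compressed by projections that commute with all $h_j$ and converge strongly. Such compressions preserve the form bound in \eqref{eq:Vbounds}, and the corresponding $S_n$ converge strongly.

\begin{lemma}\label{lem:cont}
For each $L$ there is a function $\varphi_L$, with $\varphi_L(\delta)\to0$ as $\delta\to0$, such that $|\Lambda_\rho(Y)-\Lambda_{\rho'}(Y)|\le\varphi_L(\|\rho-\rho'\|_1)$ for all Gibbs states $\rho,\rho'$ and all self-adjoint $Y$ with $\|Y\|\le L$.
\end{lemma}

\begin{proof}
By \eqref{eq:dyson}, $\Lambda_\rho(Y)=\sum_n(-1)^n\int\Tr(\rho^{s_0}Y\rho^{s_1}\cdots Y\rho^{s_n})\,ds$. The integral is over the simplex $\sum s_i=1$, which has volume $1/n!$. Replace the factors $\rho^{s_i}$ one at a time. By \eqref{eq:BKS} we may take $\varphi_L(\delta)=\sum_{n\ge1}L^n\int\sum_{i=0}^n\delta^{s_i}\,ds$, which tends to zero by dominated convergence.
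\end{proof}

\noindent\emph{Belief propagation} \citep{H}. The probability density $f(t)=\frac2\pi\log\coth(\pi|t|/2)$ has Fourier transform $\tanh(\xi/2)/(\xi/2)$. For bounded self-adjoint $Y$, put
\begin{equation}\label{eq:Phi}
\Phi_s=\int f(t)\,e^{it(G+sY)}Ye^{-it(G+sY)}\,dt,\qquad \|\Phi_s\|\le\|Y\| .
\end{equation}
Comparing matrix elements in an eigenbasis of $G+sY$ gives
\[
\frac d{ds}e^{-G-sY}=-\frac12\big(\Phi_se^{-G-sY}+e^{-G-sY}\Phi_s\big).
\]
The map $s\mapsto\Phi_s$ is norm continuous. If $\Gamma_s$ solves $\frac d{ds}\Gamma_s=-\frac12\Phi_s\Gamma_s$ with $\Gamma_0=1$, it follows that $e^{-G-Y}=\Gamma_1e^{-G}\Gamma_1^*$. Therefore
\begin{equation}\label{eq:QBP}
\Lambda_\rho(Y)=\rho(\Gamma_1^*\Gamma_1),\qquad\|\Gamma_1\|\le e^{\|Y\|/2}.
\end{equation}

\section{Proof of Proposition \ref{prop:HS}}\label{sec:HS}

We need a slightly more general construction. A \emph{segment} consists of $m$ consecutive sites with a Hamiltonian $G=\sum_jh_j+\sum_{j<m}V_j'$. Here $V_j'$ is any symmetric form on sites $j,j+1$ with $|V_j'|\le\frac\kappa2(h_j+h_{j+1})$. The operators $B_\alpha$ act on the first site and the operators $A_\alpha$ on the last. Different segments are always joined by $V$.

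\paragraph*{The model with a cutoff}
Let $\Pi_M=\mathbf 1(h\le M)$. Compress $A_\alpha,B_\alpha$ by $\Pi_M$, and every bond by $\Pi_M\otimes\Pi_M$, leaving $h$ unchanged. The couplings then have norm at most $\sqrt M a_\alpha$. With $C_i$ as in \eqref{eq:kernel}, put
\[
U_G(x,y)=e^{-t_1G}C_1e^{-(t_2-t_1)G}\cdots C_ne^{-(1-t_n)G},
\]
and let $T_G[O]$ have kernel $\Tr(OU_G(x,y))$. We have $\|U_G\|_1\le\Tr e^{-G}\prod_i\|C_i\|$. Also, $\int\prod_{(t,\alpha)\in x}c_\alpha\,\mu(dx)=\exp(\sum c_\alpha)$ for $c_\alpha\ge0$. Hence the kernel is square integrable, and the expansions below converge absolutely.

Join two segments to form $G=G_1+G_2+V$. Expanding each exponential in the joining bond gives
\[
U_G(x,z)=\int U_{G_1}(x,y)\otimes U_{G_2}(y,z)\,\mu(dy),
\]
and so $T_G[O_1\otimes O_2]=T_{G_1}[O_1]T_{G_2}[O_2]$. If $n\ge2$ segments form a ring with Hamiltonian $H$, expanding in all the joining bonds gives
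\begin{equation}\label{eq:ring}
\Tr\big[(O_1\otimes\cdots\otimes O_n)e^{-H}\big]=\Tr\big(T_{G_1}[O_1]\cdots T_{G_n}[O_n]\big).
\end{equation}
Moreover $\langle\chi,T_G[O]\chi\rangle=\Tr(Oe^{-G})$ by definition.

Let a bar denote complex conjugation in an eigenbasis of $h$. Take a second segment $G'$ of length $m$, possibly with a different cutoff, and mark its operators by primes. Applying \eqref{eq:dyson} on the doubled space gives
\begin{equation}\label{eq:gram}
\Tr\big(T_{G'}[O']^*\,T_G[O]\big)=\Tr\big[(O\otimes\overline{O'})\,e^{-\cG}\big],
\end{equation}
where
\[
\cG=G\otimes1+1\otimes\overline{G'}-\sum_\alpha\big(A_\alpha\otimes\overline{A'_\alpha}+B_\alpha\otimes\overline{B'_\alpha}\big).
\]
Indeed, the Dyson series for $e^{-\cG}$ is $\iint U_G(x,y)\otimes\overline{U_{G'}(x,y)}\,\mu(dx)\mu(dy)$.

\paragraph*{Removing the cutoff}
The operator $\cG$ is the Hamiltonian of a ring of $2m$ sites, and each of its bonds obeys the form bound in \eqref{eq:Vbounds}. Thus $\cG\ge(1-\kappa)\sum h_j$ for all cutoffs. By Lemma \ref{lem:conv}, the right side of \eqref{eq:gram} converges as the two cutoffs tend to infinity independently. Therefore $T_G[O]$ is Cauchy in Hilbert--Schmidt norm as $M\to\infty$. From now on, $T_G[O]$ denotes its limit.

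By Lemma \ref{lem:conv} again, the product rule, the formula for open chains, \eqref{eq:ring} and \eqref{eq:gram} all hold without a cutoff. We write $T[O]$ when every $V_j'$ equals $V$. This proves (a) and (b). Since $e^{-\cG}\ge0$, \eqref{eq:gram} gives
\[
\|T[O]\|_2^2\le\|O\|^2\Tr e^{-\cG}=\|O\|^2\|T^m\|_2^2,
\]
which is (c).

For (d), take $m=1$ and $K=h\otimes1+1\otimes h$. As in \eqref{eq:Vbounds}, $\|(\cG-K)\psi\|\le\kappa\|K\psi\|$. By the Kato--Rellich theorem, $\Dom\cG=\Dom K$ and $\|K\psi\|\le(1-\kappa)^{-1}\|\cG\psi\|$. Since $h\otimes h\le K^2$, \eqref{eq:gram} gives
\[
\|T[\min(h,E)]\|_2^2\le(1-\kappa)^{-2}\Tr(\cG^2e^{-\cG})<\infty .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:simple}}\label{sec:simple}

\subsection{The peripheral spectrum}

Let $he_i=E_ie_i$, where $(e_i)_{i\ge0}$ is an orthonormal basis and $E_0>0$ is the least eigenvalue. Then
\[
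e^{-2E_0N}\le Z_N=\Tr T^N\le\|T\|_2^2\|T^{N-2}\|,
\]
so $r>0$. Put $\hT=T/r$, $z_N=Z_N/r^N$, and $\hT[O]=T[O]/r^m$ for $O$ on $m$ sites.

Let $P$ be the Riesz projection of $\hT$ for its eigenvalues of modulus one. Its rank $k\ge1$ is finite because $T$ is compact. By the spectral radius formula, there is $\theta<1$ such that
\begin{equation}\label{eq:power}
\|\hT^n(1-P)\|_1\le C\theta^n,\qquad n\ge2 .
\end{equation}
Write $P=\sum_\zeta P_\zeta$ as a sum over the distinct eigenvalues of modulus one, and define $D^n=\sum_\zeta\zeta^nP_\zeta$ for $n\in\mathbb Z$. The operators $D^n$ are uniformly bounded, and $\|\hT^n\|\le Cn^k$. The sequence $z_N=\Tr D^N+O(\theta^N)$ is bounded. By compactness of the torus, there is an infinite set $\cS$ of lengths such that
\begin{equation}\label{eq:S}
D^N\to P\quad\text{and}\quad z_N\to k\qquad\text{as $N\to\infty$ in $\cS$}.
\end{equation}

We have not excluded Jordan blocks. The next lemma shows that they do not affect bounded sequences of traces.

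\begin{lemma}\label{lem:jordan}
If $Y$ is bounded and $\sup_{n\ge2}|\Tr(Y\hT^n)|<\infty$, then
\[
|\Tr(Y\hT^n)-\Tr(YD^n)|\le C\|Y\|\theta^n,\qquad n\ge2,
\]
with $C$ independent of $Y$.
\end{lemma}

\begin{proof}
The Jordan form gives $\Tr(Y\hT^nP)=\sum_\zeta\zeta^np_\zeta(n)$, with polynomials satisfying $p_\zeta(0)=\Tr(YP_\zeta)$. By \eqref{eq:power}, this sequence is bounded. Suppose that the largest degree $j$ is positive. The Ces\`aro means of $|n^{-j}\sum_\zeta\zeta^np_\zeta(n)|^2$ then converge to the sum of the squared moduli of the coefficients of degree $j$. That sum is positive, which contradicts boundedness. So every $p_\zeta$ is constant, and \eqref{eq:power} gives the claim.
\end{proof}

\subsection{A second moment bound}

\begin{lemma}\label{lem:moment}
$\sup_{N\in\cS}\rho_N(h_1^2)<\infty$, after discarding finitely many elements of $\cS$.
\end{lemma}

\begin{proof}
Let $O=\min(h,E)\otimes\min(h,E)$. The sequence $\Tr(\hT[O]\hT^{N-2})=z_N\rho_N(O)$ is bounded. By Lemma \ref{lem:jordan}, it is at most $C\|\hT[O]\|$, which is bounded uniformly in $E$ by Proposition \ref{prop:HS}(a) and (d). Letting $E\to\infty$ and using \eqref{eq:S}, we obtain
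\begin{equation}\label{eq:hh}
\rho_N(h_jh_{j+1})\le C,\qquad N\in\cS,\ N\ge4 .
\end{equation}

We now use the energy--entropy inequality of Roepstorff, Araki and Sewell \citep{BR}, whose short proof we include. Let $H_N\psi_n=\epsilon_n\psi_n$ with $(\psi_n)$ an orthonormal basis, and put $\lambda_n=e^{-\epsilon_n}/Z_N$. At site $2$, let $L_i=|e_0\rangle\langle e_i|$, $F_i=L_i^*L_i$ and $p_i=\rho_N(F_i)$. The numbers $\pi_{mn}=\lambda_n|\langle\psi_m,L_i\psi_n\rangle|^2$ sum to $p_i$, and
\[
\sum_{m,n}\pi_{mn}e^{-(\epsilon_m-\epsilon_n)}=\rho_N(L_iL_i^*)\le1 .
\]
The operators $L_i$ and $F_i$ preserve the form domain. Writing $H_N(\cdot,\cdot)$ for the form, Jensen's inequality gives
\begin{equation}\label{eq:RAS}
p_i\log p_i\le\sum_{m,n}\pi_{mn}(\epsilon_m-\epsilon_n)
=\sum_n\lambda_n\big[H_N(L_i\psi_n,L_i\psi_n)-H_N(F_i\psi_n,\psi_n)\big].
\end{equation}

The terms of $H_N$ that do not touch site $2$ cancel on the right. The term $h_2$ contributes $(E_0-E_i)p_i$. It remains to consider $W=V_{1,2}+V_{2,3}$. Let $W_0=\langle e_0|W|e_0\rangle$ be its partial expectation at site $2$, an operator on sites $1$ and $3$. Then $W$ contributes $\sum_n\lambda_n\langle F_i\psi_n,\xi_n\rangle$, where $\xi_n=(W_0-W)\psi_n$. By \eqref{eq:Vbounds} and $h_2\ge E_0$,
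\[
\|\xi_n\|\le2\|h_1^{1/2}h_2^{1/2}\psi_n\|+2\|h_2^{1/2}h_3^{1/2}\psi_n\| .
\]
Thus \eqref{eq:hh} shows that the $\xi_n$ are well defined and that $q_i:=\sum_n\lambda_n\|F_i\xi_n\|^2$ satisfies $\sum_iq_i\le C$. From \eqref{eq:RAS} and the Cauchy--Schwarz inequality,
\[
(E_i-E_0)p_i\le\sqrt{p_iq_i}+p_i\log(1/p_i).
\]
If $E_i\ge4E_0$ and $p_i\ge e^{-E_i/4}$, this gives $E_i^2p_i\le4q_i$. In all cases, therefore,
\[
E_i^2p_i\le4q_i+16E_0^2p_i+E_i^2e^{-E_i/4}.
\]
Summing over $i$ proves the lemma.
\end{proof}

\subsection{Local observables are uncorrelated on average}

\begin{lemma}\label{lem:weak}
Fix $\ell$. As $N\to\infty$ in $\cS$,
\[
\frac1N\sum_{d=1}^N|\rho_N(O\,\tau_dO)-\rho_N(O)^2|^2\longrightarrow0,
\]
uniformly over self-adjoint $O$ on $\ell$ consecutive sites with $\|O\|\le1$.
\end{lemma}

\begin{proof}
We may assume that $O$ acts on $\{1,\ldots,\ell\}$. Let $\pi=\rho_N\otimes\overline{\rho_N}$. It is the Gibbs state of two uncoupled rings, which we regard as one ring with doubled sites and Hamiltonian $\widetilde H$. Put
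\[
O_0=\tfrac12(O-\rho_N(O)),\qquad Y=O_0\otimes\overline{O_0},\qquad M_L=\frac1L\sum_{j=0}^{L-1}\tau_jY,\qquad u(L)=\pi(M_L^2).
\]
Then $\pi(Y)=0$, $\|Y\|\le1$, and the average in the lemma equals $16u(N)$. Since $M_N$ is an average of translates of $M_L$, we have $u(N)\le u(L)$.

By the parallelogram law, $\frac14\pi\big((M_L-\tau_LM_L)^2\big)=u(L)-u(2L)$. Fix $n$ so large that $2\ell2^{-n}\le1/n$, and let $N\ge4^n$. As $0\le u\le1$, there is $L=2^i$ with $n\le i<2n$ and $u(L)-u(2L)\le1/n$. Delete the last $\ell-1$ terms of $M_L$ to obtain an operator $M'$ on $I=\{1,\ldots,L\}$. Then $\|M'-M_L\|\le\ell2^{-n}$. Hence
\[
F=\tfrac14(M'-\tau_LM')^2\quad\text{satisfies}\quad0\le F\le1,\quad\pi(F)\le2/n .
\]

Let $\sigma=\pi_I\otimes\pi_{I^c}$. The operators $M'$ and $\tau_LM'$ have mean zero and act on $I$ and $I^c$ respectively, so $\sigma(F)=\frac12\pi(M'^2)$. Both states have finite energy and hence finite entropy. By subadditivity, the entropy of $\sigma$ is at least that of $\pi$. Therefore
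\[
S(\sigma\|\pi)\le\sigma(\widetilde H)-\pi(\widetilde H)\le C .
\]
For the last step, only the bonds between $I$ and $I^c$ contribute, and these are controlled by \eqref{eq:Vbounds} and Lemma \ref{lem:moment}. Applying \eqref{eq:entropy} to $(\log n)F$ gives
\[
(\log n)\,\sigma(F)\le C+\log\big(1+n\pi(F)\big)\le C+\log3 .
\]
Thus $u(N)\le u(L)\le2\sigma(F)+1/n\le C'/\log n$. Since $n$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Distant perturbations are additive}

For $E>0$, define on a bond $(j,j+1)$
\begin{equation}\label{eq:VE}
Q_E=\mathbf 1(h_j+h_{j+1}>2E),\qquad V^E=V-Q_EVQ_E=V(1-Q_E)+(1-Q_E)VQ_E .
\end{equation}
By \eqref{eq:Vbounds}, $V^E$ is bounded and self-adjoint, with $\|V^E\|\le2E$. We write $\Lambda_N=\Lambda_{\rho_N}$.

\begin{lemma}\label{lem:additive}
Let $W$ be a bounded self-adjoint operator on the sites $\{0,1\}$ of the ring. As $N\to\infty$ in $\cS$,
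\[
\frac1N\sum_{N/4\le d\le N/2}\big|\Lambda_N(W+\tau_dW)-\Lambda_N(W)^2\big|\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Fix $t_0\ge1$ and $E_*\ge2$. We will let $N$, then $E_*$, then $t_0$ tend to infinity.

\medskip\noindent\textbf{Step 1: choice of the cutoff.} Put $g^E=h\mathbf 1(h>E)$. By Lemma \ref{lem:moment},
\[
\int_0^\infty\rho_N(g_1^E)\,dE=\rho_N(h_1^2)\le C .
\]
Hence there is $E\in[E_*,E_*^2]$, depending on $N$, with $E\rho_N(g_1^E)\le C/\log E_*$. Write $g=g^E$ and $\ell=\lceil8e^2Et_0\rceil$. Note that $\ell$ is bounded independently of $N$.

\medskip\noindent\textbf{Step 2: modification of the Hamiltonian.} Consider the bonds $(j,j+1)$ with $1\le|j|\le\ell$ or $1\le|j-d|\le\ell$. For large $N$ they form two well-separated groups. On each of these bonds, replace $V$ by $V^E+g_j+g_{j+1}$. Call the new Hamiltonian $H'$ and its Gibbs state $\rho'$. Since
\[
|Q_EVQ_E|\le\tfrac12(h_j+h_{j+1})Q_E\le g_j+g_{j+1},
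\]
each replacement adds a form between $0$ and $2(g_j+g_{j+1})$. In particular $\Tr e^{-H'}\le Z_N$, and
\[
S(\rho_N\|\rho')=\rho_N(H'-H_N)+\log\frac{\Tr e^{-H'}}{Z_N}\le16\ell\rho_N(g_1)\le\frac{Ct_0}{\log E_*}.
\]
By \eqref{eq:entropy},
\begin{equation}\label{eq:close}
\|\rho_N-\rho'\|_1\le\delta:=C(t_0/\log E_*)^{1/2}.
\end{equation}

\noindent\textbf{Step 3: locality.} Let $Y$ be $W$ or $W+\tau_dW$, and let $0\le s\le1$. We regard the $g_j$ as on-site terms. For $1\le j\le\ell$, let $W_j(t)$ be the Heisenberg evolution of $W$ under those terms of $H'+sY$ that lie in $I_j=\{1-j,\ldots,j\}$. Let $W_{\ell+1}(t)$ be its evolution under all of $H'+sY$, and put $W_0(t)=0$.

The generator at stage $j+1$ is the sum of three parts: the generator at stage $j$, an operator acting outside $I_j$, and the two bonds leaving $I_j$. These two bonds have total norm at most $4E$, and they commute with $W_{j-1}(t)$. Duhamel's formula therefore gives
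\[
\|W_{j+1}(t)-W_j(t)\|\le8E\,\Big|\int_0^t\|W_j(u)-W_{j-1}(u)\|\,du\Big| .
\]
Iterating, we obtain for $|t|\le t_0$
\begin{equation}\label{eq:LR}
\|W_{\ell+1}(t)-W_\ell(t)\|\le\|W\|\frac{(8Et_0)^\ell}{\ell!}\le\|W\|e^{-\ell}.
\end{equation}
When $Y=W+\tau_dW$, the same estimate holds for the evolution of $\tau_dW$.

\medskip\noindent\textbf{Step 4: reduction to observables.} Put $\Phi_s^{\rm loc}=\int f(t)W_\ell(t)\,dt$. Let $\Gamma^{\rm loc}_s$ be the corresponding solution in \eqref{eq:QBP}, and let $O=(\Gamma_1^{\rm loc})^*\Gamma_1^{\rm loc}$. The operator $O$ acts on $I_\ell$, has norm at most $e^{\|W\|}$, and depends neither on $d$ nor on the choice of $Y$.

Let $\varepsilon=e^{-E_*}+2\int_{|t|>t_0}f$, and define $\Phi_s$ by \eqref{eq:Phi} with $G=H'$. By \eqref{eq:LR}, $\Phi_s$ is within $2\|W\|\varepsilon$ of $\Phi_s^{\rm loc}$ if $Y=W$, and of $\Phi_s^{\rm loc}+\tau_d\Phi_s^{\rm loc}$ if $Y=W+\tau_dW$. The last two summands act on disjoint sets of sites. Gronwall's inequality and \eqref{eq:QBP} give
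\[
|\Lambda_{\rho'}(W)-\rho'(O)|+|\Lambda_{\rho'}(W+\tau_dW)-\rho'(O\,\tau_dO)|\le C_W\varepsilon,
\]
where $C_W$ depends only on $\|W\|$. Now replace $\rho'$ by $\rho_N$, using \eqref{eq:close} and Lemma \ref{lem:cont}. This yields
\[
|\Lambda_N(W+\tau_dW)-\Lambda_N(W)^2|\le|\rho_N(O\,\tau_dO)-\rho_N(O)^2|+C_W\big(\varepsilon+\delta+\varphi_{2\|W\|}(\delta)\big).
\]
By Lemma \ref{lem:weak}, the average of the first term over $d$ tends to zero as $N\to\infty$ in $\cS$. The second term tends to zero when $E_*\to\infty$ and then $t_0\to\infty$.
\end{proof}

\subsection{Cutting the ring}

We can now prove Theorem \ref{thm:simple}. Fix $J>0$ and take $W=-V^J$, with $V^J$ as in \eqref{eq:VE}. Adding $W$ replaces one bond by $Q_JVQ_J$. Let $G$ be the two-site segment with this inner bond, and put $X=X_J=r^{-2}T_G[1]$. By \eqref{eq:ring},
\[
z_N\Lambda_N(W)=\Tr(X\hT^{N-2}),\qquad z_N\Lambda_N(W+\tau_dW)=\Tr(X\hT^{a}X\hT^{b}),
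\]
where $a=d-2$ and $b=N-d-2$. By \eqref{eq:PB}, both expressions are bounded by a constant $C_J$, for all $N\ge4$ and all $a,b\ge2$ respectively. Lemma \ref{lem:jordan}, applied in the variable $b$, gives
\[
\Tr(X\hT^aX\hT^b)=\Tr(X\hT^aXD^b)+O(a^k\theta^b).
\]
Replacing $b$ by $b+N'$ and letting $N'\to\infty$ in $\cS$ shows that $|\Tr(X\hT^aXD^b)|\le C_J$ for all $a,b\ge2$. We may thus apply Lemma \ref{lem:jordan} in the variable $a$ as well, to obtain
\[
\Tr(X\hT^aX\hT^b)=\Tr(XD^aXD^b)+O(\theta^a+a^k\theta^b).
\]
Put $Y=Y_J=X_JD^{-2}$. As $N\to\infty$ in $\cS$, uniformly for $N/4\le d\le N/2$, it follows from \eqref{eq:S} that
\begin{equation}\label{eq:limits}
k\Lambda_N(W)=\Tr Y+o(1),\qquad k\Lambda_N(W+\tau_dW)=\Tr(YD^dYD^{-d})+o(1).
\end{equation}

The function $\phi(d)=k\Tr(YD^dYD^{-d})-(\Tr Y)^2$ is a trigonometric polynomial on $\mathbb Z$. By Lemma \ref{lem:additive} and \eqref{eq:limits}, the averages of $|\phi|$, and hence of $|\phi|^2$, tend to zero along a sequence of intervals of growing length. The latter averages converge to the sum of the squared moduli of the coefficients of $\phi$. Hence $\phi\equiv0$. At $d=0$, since $YP=Y$, this reads
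\begin{equation}\label{eq:key}
k\Tr(Y_J^2)=(\Tr Y_J)^2 .
\end{equation}
Also $|V^J|\le h_0+h_1$ on the bond $(0,1)$. So \eqref{eq:PB}, Lemma \ref{lem:moment} and \eqref{eq:limits} give $\Tr Y_J\ge c>0$, with $c$ independent of $J$.

Now let $J\to\infty$. The projections $Q_J$ tend strongly to zero. By \eqref{eq:gram} and Lemma \ref{lem:conv}, $X_J$ converges in Hilbert--Schmidt norm to the operator $X_\infty$ of two uncoupled sites. Its kernel is $r^{-2}R(x,\emptyset)R(\emptyset,y)$, that is,
\[
X_\infty=\hT\,|\chi\rangle\langle\chi|\,\hT .
\]
Since $D^{-2}$ has finite rank, \eqref{eq:key} and the lower bound pass to $Y_\infty=X_\infty D^{-2}$. This operator has rank one, so $\Tr(Y_\infty^2)=(\Tr Y_\infty)^2\ge c^2$. Thus \eqref{eq:key} forces $k=1$, as anticipated in \eqref{eq:idea}.

There is therefore a single eigenvalue $\zeta$ of modulus one, and it is algebraically simple. Since $z_N=\zeta^N+o(1)$ is positive for all $N$, we have $\zeta=1$. Hence $D^n=P=|v\rangle\langle w|$, and
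\[
\langle\chi,v\rangle\langle w,\chi\rangle=\Tr Y_\infty>0 .
\]
This completes the proof. \qed

\section{Proof of Theorem \ref{thm:state} and the results in Section \ref{sec:prop}}\label{sec:cons}

By Theorem \ref{thm:simple} and \eqref{eq:power}, we have the power iteration formula
\begin{equation}\label{eq:iter}
\hT^n=|v\rangle\langle w|+\Delta_n,\qquad\|\Delta_n\|_1\le C\theta^n\quad(n\ge2).
\end{equation}
In particular $\sup_{m\ge1}\|\hT^m\|_2<\infty$. Proposition \ref{prop:HS}(c) then gives
\begin{equation}\label{eq:uniform}
\|\hT[O]\|_2\le C\|O\|,
\end{equation}
with $C$ independent of the number of sites on which $O$ acts. Furthermore,
\[
z_N=1+O(\theta^N),\qquad z_N^o:=r^{-N}Z_N^o=\langle\chi,v\rangle\langle w,\chi\rangle+O(\theta^N).
\]
Both sequences are positive with positive limits, so they are bounded away from zero. Below we may assume that all separations are at least two, since smaller ones are covered by increasing $C$.

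\subsection{Proof of Theorem \ref{thm:state}}

Insert \eqref{eq:iter} into Proposition \ref{prop:HS}(b) and use \eqref{eq:uniform}. With $\omega$ as in \eqref{eq:state}, we obtain
\[
|\rho_N(O)-\omega(O)|\le C\|O\|\theta^{N-m},\qquad|\rho_N^o(O)-\omega(O)|\le C\|O\|\theta^{\min(a,b)} .
\]
Taking the supremum over $\|O\|\le1$ shows that $(\rho_N)_I$ is Cauchy in trace norm. Its limit is a density matrix $\omega_I$ representing \eqref{eq:state}, and the two stated bounds follow. Consistency and translation invariance follow from Proposition \ref{prop:HS}(a), since $Tv=rv$ and $T^*w=rw$. \qed

\subsection{Proof of Theorem \ref{thm:mixing}}

For trace-class operators $\Xi,\Xi'$ on $L^2(\cX,\mu)$, consider the bilinear form
\[
(O,O')\longmapsto\Tr\big(\hT[O]\,\Xi\,\hT[O']\,\Xi'\big),
\]
where $O$ and $O'$ are compact operators on $I$ and $J$. If $\Xi$ and $\Xi'$ have rank one, it is a product of two bounded linear functionals. It is then represented by a tensor product of trace-class operators, of trace norm at most $C\|\Xi\|_1\|\Xi'\|_1$ by \eqref{eq:uniform}. Singular value decomposition extends this to general $\Xi,\Xi'$. The form is represented by a unique trace-class operator $\Theta(\Xi,\Xi')$ on $I\cup J$, and
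\[
\|\Theta(\Xi,\Xi')\|_1\le C\|\Xi\|_1\|\Xi'\|_1 .
\]

Let $d_1\ge d$ be the number of sites between $I$ and $J$. In a ring, let $d_2\ge d$ be the other gap. In an open chain, let $a$ and $b$ be the numbers of sites to the left of $I$ and to the right of $J$. For $\sigma=\omega,\rho_N,\rho_N^o$, the marginal $\sigma_{I\cup J}$ equals, respectively,
\[
\Theta(\hT^{d_1},P),\qquad z_N^{-1}\Theta(\hT^{d_1},\hT^{d_2}),\qquad(z_N^o)^{-1}\Theta\big(\hT^{d_1},\hT^b|\chi\rangle\langle\chi|\hT^a\big).
\]
Replace $\hT^{d_1}$ and $\hT^{d_2}$ by $P$. By \eqref{eq:iter}, $\sigma_{I\cup J}$ is then within $\varepsilon=C\theta^d$, in trace norm, of a tensor product $L\otimes L'$. Taking partial traces gives
\[
\|\sigma_I-L\Tr L'\|_1\le\varepsilon,\qquad\|\sigma_J-L'\Tr L\|_1\le\varepsilon,\qquad|1-\Tr L\Tr L'|\le\varepsilon .
\]
For $\varepsilon\le1$, these bounds imply $\|\sigma_{I\cup J}-\sigma_I\otimes\sigma_J\|_1\le6\varepsilon$. For $\varepsilon>1$ this inequality is trivial. \qed

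\subsection{Proof of Theorem \ref{thm:analytic}}

Write $V^{(i)}=-\sum_\gamma A_\gamma\otimes B_\gamma$, with $\|A_\gamma h^{-1/2}\|=\|B_\gamma h^{-1/2}\|=a_\gamma$ and $\sum a_\gamma^2<\infty$. Add the labels $\gamma$ to the label set and assign to them the couplings $z_i\varepsilon^{-1}A_\gamma$ and $\varepsilon B_\gamma$. On the complex polydisc $|z_i|<\varepsilon^2$, both have relative norm at most $\varepsilon a_\gamma$.

Define $T_M(z)$ by \eqref{eq:kernel}, with couplings compressed by $\Pi_M$ and with $h+\sum z_i\Pi_Mh^{(i)}\Pi_M$ in place of $h$. By \eqref{eq:dyson}, it is a holomorphic function of $z$ with values in the Hilbert--Schmidt operators. The expansion leading to \eqref{eq:gram} remains valid, and gives $\|T_M(z)\|_2^2=\Tr e^{-\cG}$. Here $\cG$ is a bounded, possibly non-self-adjoint, perturbation of $K=h\otimes1+1\otimes h$. If $\varepsilon$ is small, then $\operatorname{Re}\cG\ge\frac12(1-\kappa)K$, uniformly in $M$ and $z$. By \eqref{eq:realpart}, the functions $T_M$ are uniformly bounded on the polydisc.

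For real $z$, the argument of Section \ref{sec:HS} shows that $T_M(z)$ converges to an operator $T(z)$ with $\Tr T(z)^N=Z_N(z)$. By Vitali's theorem, $T(z)$ extends holomorphically to the polydisc. At $z=0$ the added labels have zero $A$-couplings. The proofs of Proposition \ref{prop:HS} and Theorem \ref{thm:simple} use only that the two relative norms of each label are at most $a_\alpha$, with $\sum a_\alpha^2<1$. They therefore apply to $T(0)$.

The simple dominant eigenvalue of $T(0)$ continues to a holomorphic eigenvalue $r(z)\ne0$, which remains simple and dominant for small $z$. Consequently $N^{-1}\log Z_N(z)\to\log|r(z)|$ for small real $z$, and this limit is real analytic. The choice $h^{(1)}=h$, $V^{(1)}=V$ multiplies the inverse temperature by $1+z_1$. Since the initial temperature was arbitrary, the last assertion follows. \qed

\end{document}
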